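\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\scrR}{\mathscr{R}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\nf}{\operatorname{nf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Rational and Church--Rosser Monoids]{The Isomorphism Problem for Rational and Church--Rosser Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We settle the isomorphism problem for two standard classes of monoids with
linear time word problem. For the rational monoids of Sakarovitch we show that
it is decidable, and lies in NP. It is decidable, more generally, for all
finitely generated monoids and semigroups whose word problem is accepted by a
two-tape automaton. The proof attaches to each element an isomorphism
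invariant, its \textit{depth}, which yields a canonical finite generating set
even when the indecomposable elements fail to generate. For monoids presented
by finite Church--Rosser Thue systems we show that the isomorphism problem is
undecidable, and that it remains so when the monoids have context-free word
problem.
\end{abstract}

\section{Introduction}

Rational monoids and Church--Rosser monoids are two classes of monoids in which
normal forms can be computed in linear time. In a \textit{rational} monoid, a
notion due to Sakarovitch \cite{Sakarovitch87}, they are computed by a finite
transducer. In a \textit{Church--Rosser} monoid they are computed by a finite,
length-reducing, confluent rewriting system \cite{BookOtto93}. Every rational
monoid has \textit{rational word problem}, meaning that equality of words is
recognised by a two-tape automaton; semigroups with this property were studied
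by Neunh\"offer, Pfeiffer and Ru\v{s}kuc \cite{NPR}. To the best of our
knowledge, the isomorphism problem has remained open for all three classes.

Several special cases have been solved. One can decide whether a semigroup with
rational word problem is finite, free or a group \cite{NPR}, and whether a
Church--Rosser monoid is free or a group \cite{Book82,Otto86}. Isomorphism is
decidable for finitely generated submonoids of free monoids \cite{CHK97} and,
by a theorem of Silva and Zakharov \cite{SilvaZakharov}, for graded submonoids
of virtually free groups; all of these monoids are rational. Kambites
\cite{Kambites09b} solved it for small overlap monoids, of which those
satisfying $C(4)$ are rational \cite{Kambites09a}. These three solutions rely on
the fact that the indecomposable elements form a finite generating set, which
every isomorphism must preserve. A general rational monoid has no such
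generating set, and may have infinitely many minimal ones. In the negative
direction, Cain and Pfeiffer \cite{CainPfeiffer} showed that isomorphism is
undecidable for word-hyperbolic semigroups, by encoding context-free grammars
in infinite rewriting systems.

Here we solve the problem for each of the three classes.
Section~\ref{sec_prelim} fixes notation and states the results which we quote.
In Section~\ref{sec_depth} we introduce the depth of an element, and use it to
construct canonical generating sets and to bound the lengths of the images of
generators under an isomorphism. We also show that isomorphism is decidable,
from the presentations alone, for finitely presented monoids whose congruence
classes are regular languages. Rational monoids need not be finitely presented,
so in Section~\ref{sec_test} we show how to check infinitely many relations at
once. This gives a solution to the isomorphism problem for monoids with rational
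word problem (Theorem~\ref{thm_main}), and places the problem for rational
monoids in NP (Theorem~\ref{thm_np}).

Section~\ref{sec_cr} concerns Church--Rosser monoids, for which the answer is the
opposite one: the isomorphism problem is undecidable (Theorem~\ref{thm_cr}).
The monoids which we construct are finitely presented and have context-free
word problem. This is in contrast with the situation for groups, where the
groups with context-free word problem are the virtually free groups
\cite{MullerSchupp}, and isomorphism is decidable \cite{Krstic}.

\section{Transducers and Rewriting Systems}\label{sec_prelim}

In this section we collect the definitions and known results which we shall
need. Further background can be found in \cite{Berstel79,BookOtto93}.

All alphabets are finite. We write $A^*$ for the free monoid on $A$, $\epsilon$
for the empty word, and $|u|$ and $u^\rev$ for the length and the reversal of a
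word $u$. A monoid generated by $A$ is a quotient $M = A^*/{\equiv}$, and $[u]$
denotes the element represented by $u$. The \textit{class} of an element is the
set of words which represent it. The \textit{shortlex} order on $A^*$ compares
words first by length and then lexicographically. It is a well-order, and it is
compatible with concatenation on both sides.

A \textit{transducer} is a finite directed graph with designated sets of
\textit{initial} and \textit{terminal} vertices, in which every edge has a label
of the form $(a,\epsilon)$, $(\epsilon,a)$ or $(\epsilon,\epsilon)$ with $a$ a
letter. The vertices are called \textit{states}. The label of a path is the
componentwise product of the labels of its edges, and a path from an initial
state to a terminal state is \textit{accepting}. The labels of the accepting
paths form the relation \textit{accepted} by the transducer, and relations
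arising in this way are called \textit{rational}. Morphisms of free monoids are
rational. Transducers for the inverse of a rational relation, and for the
composite of two, can be constructed in polynomial time, and one can test in
polynomial time whether a transducer accepts a given pair.

The monoid $M = A^*/{\equiv}$ has \textit{rational word problem} if $\equiv$ is
a rational relation. A \textit{description} of $M$ is a function
$\beta : A^* \to A^*$, accepted by a transducer, such that $\beta(u) \equiv u$
for all $u$, and $\beta(u) = \beta(v)$ whenever $u \equiv v$. The monoid is
\textit{rational} if it has a description. In that case $\equiv$ is the
composite of $\beta$ with its inverse, so $M$ has rational word problem. In our
algorithms a monoid is given by a transducer for $\equiv$ or for $\beta$, which
is assumed to be of the kind stated.

A \textit{Church--Rosser system} over $A$ is a finite set of rules $\ell \to r$,
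with $\ell, r \in A^*$ and $|\ell| > |r|$, which is confluent. It presents the
monoid with defining relations $\ell = r$, in which every element is represented
by exactly one irreducible word. To verify confluence it is enough to consider
words formed from two overlapping left-hand sides. A monoid $A^*/{\equiv}$ has
\textit{context-free word problem} if the language
$\{ u \# v^\rev \mid u \equiv v \}$ is context-free, where $\#$ is a new symbol.

We shall use the following four results. The third is a form of the
Adian--Rabin construction.

\begin{proposition}[\cite{GurariIbarra}]\label{prop_functional}
Given two transducers which accept functions $A^* \to B^*$, one can decide in
polynomial time whether the functions are equal.
\end{proposition}

\begin{proposition}[\cite{GreenwoodGleason}]\label{prop_ramsey}
If the edges of a complete graph on $3 \cdot k!$ vertices are coloured with $k$
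colours, then there is a monochromatic triangle.
\end{proposition}

\begin{proposition}[\cite{Miller92} Lemma~3.6]\label{prop_rabin}
Given a finite presentation of a group $K$ and a word $w$ in its generators and
their inverses, one can effectively add finitely many generators and relators
so as to present a group $Q$ with the following properties:
\begin{itemize}
\item[(i)] the normal closure of $w$ in $Q$ is the whole of $Q$;
\item[(ii)] if $w \neq 1$ in $K$ then $K$ embeds in $Q$.
\end{itemize}
\end{proposition}

\begin{proposition}[\cite{BJW82,Kral70}]\label{prop_cf}
The following languages are effectively context-free:
\begin{itemize}
\item[(i)] the language generated by a grammar in which the right-hand sides of
the productions for each non-terminal form a context-free language;
\item[(ii)] for context-free languages $L$ and $T$, the set of words which can be
turned into a word of $L$ by successively deleting factors belonging to $T$.
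\end{itemize}
\end{proposition}

\section{Depth and Canonical Generating Sets}\label{sec_depth}

The purpose of this section is to show that an isomorphism between monoids with
rational word problem sends generators to short words. For the monoids
considered in \cite{CHK97,Kambites09b,SilvaZakharov} this follows from the
properties of \textit{indecomposable} elements, that is, of elements $m \neq 1$
for which $m = xy$ implies $x = 1$ or $y = 1$. We first give an example to show
that something else is needed in general.

Consider the monoid presented by the Church--Rosser system $ad \to d$,
$bd \to b$ over $\{a,b,d\}$. Write a word as $u_0 b u_1 \dots b u_k$ with each
$u_i \in \{a,d\}^*$. If $u_0$ contains $j$ occurrences of $d$, and $a^{n_i}$ is
the longest suffix of $u_i$ which is a power of $a$, then the irreducible form
of the word is $d^j a^{n_0} b a^{n_1} \dots b a^{n_k}$. This can be computed by a
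transducer, so the monoid is rational. Its only indecomposable element is $[a]$.
Since $b a^n d \equiv b$, the set $\{ [a], [d], [ba^n] \}$ is a minimal
generating set for every $n \geq 0$.

Let $m$ be an element of a monoid $M$. We call a factorisation
$m = m_1 m_2 \dots m_k$, with $k \geq 0$ and each $m_i \in M$, \textit{reduced}
if no block of consecutive factors can be omitted, that is, if
$$m \neq m_1 \dots m_i \, m_{j+1} \dots m_k \quad \text{for all } 0 \leq i < j \leq k.$$
The \textit{depth} $\delta(m)$ is the supremum of the lengths $k$ of the reduced
factorisations of $m$. Thus the identity has depth $0$, and an indecomposable
element has depth $1$. A related notion of minimal factorisation into atoms
appears in \cite{AntoniouTringali}. For us it is important that the factors are
arbitrary, so that depth does not refer to any generating set.

\begin{proposition}\label{prop_depthlength}
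Let $\sigma : M \to N$ be an isomorphism, where $N$ is generated by $B$, and let
$m \in M$. Then $\delta(\sigma(m)) = \delta(m)$, and $\sigma(m)$ is represented
by a word over $B$ of length at most $\delta(m)$.
\end{proposition}
\begin{proof}
An isomorphism and its inverse both carry reduced factorisations to reduced
factorisations, which proves the first claim. The letters of a shortest word
representing $\sigma(m)$ give a reduced factorisation of $\sigma(m)$, which
proves the second.
\end{proof}

Depth can be bounded using any one generating set. The argument is a version of
the fooling set method for nondeterministic automata \cite{Birget92}.

\begin{proposition}\label{prop_depthbound}
Let $M = A^*/{\equiv}$, and suppose that the class of $m \in M$ is accepted by a
nondeterministic automaton with $n$ states, possibly with $\epsilon$-edges. Then
$\delta(m) < n$.
\end{proposition}
\begin{proof}
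Let $m = m_1 \dots m_k$ be a reduced factorisation, and choose a word $u_i$
representing each $m_i$. The word $u_1 \dots u_k$ labels an accepting path.
Divide this path into $k$ consecutive parts labelled $u_1, \dots, u_k$, and let
$q_0, \dots, q_k$ be the states at the ends of the parts. If $q_i = q_j$ for some
$i < j$ then $u_1 \dots u_i u_{j+1} \dots u_k$ is accepted, and so represents $m$.
This contradicts the choice of factorisation. Hence $q_0, \dots, q_k$ are
distinct, and $k < n$.
\end{proof}

A finitely generated monoid is called \textit{completely separable} if the class
of every element is a regular language, or equivalently, if every singleton is a
class of some congruence of finite index \cite{MORQ}. Examples include the graded
monoids and the $C(3)$ monoids, in which the classes are finite
\cite{Higgins92,SilvaZakharov}. Monoids with rational word problem are also
completely separable \cite{NPR}; we need this in a quantitative form.

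\begin{proposition}\label{prop_rwpdepth}
Let $M = A^*/{\equiv}$, where $\equiv$ is accepted by a transducer with $n$
states. For every $u \in A^*$, the class of $[u]$ is accepted by an automaton with
$n(|u|+1)$ states. In particular, $\delta([a]) < 2n$ for every $a \in A$.
\end{proposition}
\begin{proof}
Take as states the pairs consisting of a state of the transducer and a prefix of
$u$. The automaton follows a path of the transducer, reading the second
components of the labels as input, and checking that the first components spell
out $u$. The last claim now follows from Proposition~\ref{prop_depthbound}.
\end{proof}

\begin{theorem}\label{thm_canonical}
Let $M$ be a finitely generated completely separable monoid. For each $k$ the set
$D_k(M)$ of elements of depth at most $k$ is finite, and every isomorphism
$M \to N$ maps it onto $D_k(N)$. For all sufficiently large $k$ it generates $M$.
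In particular, $M$ has finite automorphism group.
\end{theorem}
\begin{proof}
The first two claims follow from Proposition~\ref{prop_depthlength}, applied to
the identity map and to the given isomorphism respectively. By
Proposition~\ref{prop_depthbound}, each of the finitely many generators has finite
depth, so $D_k(M)$ contains them all once $k$ is large. The automorphism group
then acts faithfully on this finite set.
\end{proof}

For finitely presented monoids one can decide isomorphism without knowing any
automata. The first half of the next proof is standard for groups \cite{DFPR}.

\begin{theorem}\label{thm_quotients}
Two finitely generated completely separable monoids which have the same finite
quotients are isomorphic.
\end{theorem}
\begin{proof}
Let $M$ and $N$ be the monoids. Since $M$ is finitely generated, it has only
finitely many congruences of index at most $k$. Let $M_k$ be the quotient of $M$
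by their intersection, and define $N_k$ similarly. Then $M_k$ is finite, and it is
a subdirect product of monoids of order at most $k$. By hypothesis it is a
quotient of $N$, and hence it is a quotient of $N_k$. By symmetry and finiteness,
$M_k$ and $N_k$ are isomorphic.

For $l \geq k$ we have $(M_l)_k = M_k$, so every isomorphism $M_l \to N_l$ induces
an isomorphism $M_k \to N_k$. By K\"onig's lemma we may choose these isomorphisms
compatibly for all $k$. Hence the inverse limits $\widehat{M}$ and $\widehat{N}$
are isomorphic as topological monoids.

Now let $m \in M$. For some $k$, no other element of $M$ has the same image as $m$
in $M_k$. For every $l \geq k$, therefore, just one element of $M_l$ lies over this
image, and so just one point of $\widehat{M}$ does. Thus $M$ embeds in
$\widehat{M}$, and all its elements are isolated points. Conversely, $M$ is dense
in $\widehat{M}$, so it contains every isolated point. The same holds for $N$, and
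so the isomorphism $\widehat{M} \to \widehat{N}$ restricts to an isomorphism
$M \to N$.
\end{proof}

\begin{corollary}\label{cor_presented}
There is an algorithm which, given finite presentations of two completely
separable monoids, decides whether they are isomorphic.
\end{corollary}
\begin{proof}
We run two searches in parallel. The first looks for a sequence of Tietze
transformations taking one presentation to the other. The second looks for a
finite monoid which is a quotient of exactly one of the two monoids, a condition
which can be tested from the presentations. By Theorem~\ref{thm_quotients},
exactly one of the searches succeeds.
\end{proof}

\section{Test Sets and Isomorphisms}\label{sec_test}

The results of the previous section leave only finitely many candidates for an
isomorphism between two monoids with rational word problem. It remains to decide
which candidates respect the relations, of which there may be infinitely many.
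This is an inclusion problem for rational relations, and such problems are
undecidable in general \cite{Berstel79}. We show in this section that inclusion in
a rational \textit{equivalence} relation can be tested on finitely many pairs. We
do not assume that the relation has a regular cross-section (compare
\cite{Johnson85,NPR}).

Let $E$ be an equivalence relation on $B^*$, and fix a transducer accepting it.
For $u \in B^*$, let $\nf(u)$ be the shortlex least word which is $E$-related to
$u$. For a state $q$ and a word $x$, let $\lambda_q(x)$ be the shortlex least word
$w$ such that $(x,w)$ labels a path from an initial state to $q$. Dually, let
$\rho_q(x)$ be the shortlex least word $w$ such that $(x,w)$ labels a path from
$q$ to a terminal state. These words are undefined if there is no such path.

\begin{lemma}\label{lemma_split}
Let $x, x' \in B^*$.
\begin{itemize}
\item[(i)] If $\lambda_q(x)$ and $\rho_q(x')$ are defined, then
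$\lambda_q(x)\rho_q(x')$ is $E$-related to $xx'$.
\item[(ii)] There is a state $q$ such that $\nf(xx') = \lambda_q(x)\rho_q(x')$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by concatenating the two paths. For part (ii), take an accepting
path labelled $(xx', \nf(xx'))$. Each edge contributes at most one letter, so we
can cut the path at a state $q$ into parts labelled $(x,w)$ and $(x',w')$, where
$ww' = \nf(xx')$. Then $\lambda_q(x) \leq w$ and $\rho_q(x') \leq w'$ in the
shortlex order, whence $\lambda_q(x)\rho_q(x') \leq \nf(xx')$. By part (i) and the
minimality of $\nf(xx')$, equality holds.
\end{proof}

The lemma expresses the condition $(xx',yy') \in E$ as a finite disjunction of
equations in a free monoid. In the next proof we use Ramsey's theorem to isolate
one of these equations, as in the theory of equational formulas
\cite{PillaySrour}, and then apply Malcev's observation \cite{Malcev37} that in a
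group three equations of the form $x_i x_j' = y_i y_j'$ imply a fourth.

\begin{theorem}\label{thm_test}
Let $E$ be an equivalence relation on $B^*$ accepted by a transducer with $n$
states, and let $S$ be a relation on $B^*$ accepted by a transducer with $k$
states. If $S$ is not contained in $E$, then there is a pair
$(u,v) \in S \setminus E$ with
$$|u| + |v| < 3k \cdot (n^2)!.$$
\end{theorem}
\begin{proof}
Put $r = 3 \cdot (n^2)!$. In the transducer for $S$, choose a shortest accepting
path whose label $(u,v)$ does not lie in $E$. It suffices to show that this path
has fewer than $kr$ edges. Suppose not. Then the path visits some state at $r$
different times. Let $(x_i,y_i)$ be the label of the part before the $i$th of these
visits, and $(x_i',y_i')$ the label of the part after it, so that $u = x_i x_i'$
and $v = y_i y_i'$.

For $i < j$, the pair $(x_i x_j', y_i y_j')$ labels a shorter accepting path, and
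hence lies in $E$. Thus $\nf(x_i x_j') = \nf(y_i y_j')$, and by
Lemma~\ref{lemma_split}(ii) there are states $p$ and $q$ of the transducer for $E$
such that
\begin{equation}\label{eq_colour}
\lambda_p(x_i)\,\rho_p(x_j') = \lambda_q(y_i)\,\rho_q(y_j').
\end{equation}
Colour the edge $\{i,j\}$ of the complete graph on $\{1,\dots,r\}$ with one such
pair $(p,q)$. By Proposition~\ref{prop_ramsey}, there are indices $h < i < j$ for
which all three edges have the same colour $(p,q)$.

Working in the free group on $B$, put
\begin{align*}
g_l &= \lambda_q(y_l)^{-1} \lambda_p(x_l) &&\text{for } l \in \{h,i\}, \\
g_l' &= \rho_q(y_l')\, \rho_p(x_l')^{-1} &&\text{for } l \in \{i,j\}.
\end{align*}
All the words involved are defined, since each occurs in one of the three instances
of \eqref{eq_colour}. These instances say that $g_h = g_i'$, $g_h = g_j'$ and
$g_i = g_j'$. It follows that $g_i = g_i'$, that is,
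$$\lambda_p(x_i)\,\rho_p(x_i') = \lambda_q(y_i)\,\rho_q(y_i').$$
By Lemma~\ref{lemma_split}(i), the left side is $E$-related to $u$ and the right
side to $v$. Hence $(u,v) \in E$, which is a contradiction.
\end{proof}

Since membership in a rational relation is decidable, Theorem~\ref{thm_test} gives
an algorithm to decide whether a rational relation is contained in a rational
equivalence relation.

\begin{corollary}\label{cor_morphism}
Given transducers for the word problems of monoids $M = A^*/{\equiv_M}$ and
$N = B^*/{\equiv_N}$, and a morphism $\sigma : A^* \to B^*$, one can decide whether
$\sigma$ induces a morphism from $M$ to $N$.
\end{corollary}
\begin{proof}
It does so exactly if the relation
$\{ (\sigma(u),\sigma(v)) \mid u \equiv_M v \}$ is contained in $\equiv_N$. This
relation is a composite of three rational relations, so we can construct a
transducer for it and apply Theorem~\ref{thm_test}.
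\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm_main}
There is an algorithm which, given transducers for the word problems of two
finitely generated monoids or semigroups, decides whether they are isomorphic, and
lists all the isomorphisms between them.
\end{theorem}
\begin{proof}
Consider first monoids $M = A^*/{\equiv_M}$ and $N = B^*/{\equiv_N}$, and suppose
that each transducer has at most $n$ states. By
Propositions~\ref{prop_depthlength} and~\ref{prop_rwpdepth}, any isomorphism
$M \to N$ and its inverse are induced by morphisms $\sigma : A^* \to B^*$ and
$\tau : B^* \to A^*$ which send every letter to a word of length less than $2n$.
There are finitely many such pairs $(\sigma,\tau)$. For each of them we use
Corollary~\ref{cor_morphism} to check that $\sigma$ and $\tau$ induce morphisms
between $M$ and $N$, and we then check that
\begin{equation}\label{eq_inverse}
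\tau(\sigma(a)) \equiv_M a \quad \text{and} \quad \sigma(\tau(b)) \equiv_N b
\qquad \text{for all } a \in A, \ b \in B.
\end{equation}
The pairs which pass these tests are precisely those which induce mutually inverse
isomorphisms.

For a semigroup, adding the pair $(\epsilon,\epsilon)$ to the word problem gives
the word problem of the monoid obtained by adjoining a new identity. Isomorphisms
between two semigroups correspond exactly to isomorphisms between the monoids so
obtained.
\end{proof}

For rational monoids the candidates can be tested much more quickly.

\begin{theorem}\label{thm_np}
The isomorphism problem for rational monoids, given by transducers for their
descriptions, lies in NP. It is at least as hard as graph isomorphism under
polynomial time reductions.
\end{theorem}
\begin{proof}
Let $\beta$ and $\gamma$ be descriptions of $M = A^*/{\equiv_M}$ and
$N = B^*/{\equiv_N}$. Transducers for $\equiv_M$ and $\equiv_N$ can be built in
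polynomial time, so the pairs $(\sigma,\tau)$ in the proof of
Theorem~\ref{thm_main} have polynomial size. We guess such a pair, and check
\eqref{eq_inverse} in polynomial time.

We claim that $\sigma$ induces a morphism from $M$ to $N$ if and only if
$$\gamma \circ \sigma = \gamma \circ \sigma \circ \beta.$$
The condition is necessary because $u \equiv_M \beta(u)$ for all $u$. Conversely,
if it holds and $u \equiv_M v$, then $\beta(u) = \beta(v)$, so
$\gamma(\sigma(u)) = \gamma(\sigma(v))$ and $\sigma(u) \equiv_N \sigma(v)$. Both
sides of the condition have transducers of polynomial size, so by
Proposition~\ref{prop_functional} it can be checked in polynomial time. The same
applies to $\tau$.

For the lower bound, graph isomorphism reduces to isomorphism of finite semigroups
given by multiplication tables \cite{Booth78}, and hence, by adjoining identities,
to that of finite monoids. A multiplication table yields a description of
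polynomial size: take every element as a generator, store the product read so far
in the state, and output it at the end.
\end{proof}

\section{Church--Rosser Systems}\label{sec_cr}

We now show that no result like Theorem~\ref{thm_main} holds for Church--Rosser
monoids. Our examples come in pairs, which differ in a single rule. When they are
isomorphic, the isomorphism multiplies one generator by a unit, and there is no
computable bound on the length of this unit. The two morphisms of free groups used
below are those underlying Mihailova's subgroups of $F \times F$
\cite{Mihailova58}.

Fix a finitely presented group $K$ with undecidable word problem. Given a freely
reduced word $w$ in the generators of $K$ and their inverses, let
$$Q = \langle Y \mid r_1, \dots, r_m \rangle$$
be the group provided by Proposition~\ref{prop_rabin}, with each $r_i$ freely
reduced. Let $X$ be an alphabet with a letter $x_y$ for each $y \in Y$ and a letter
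$x_i$ for each $1 \leq i \leq m$. Define morphisms $\phi_s$ and $\phi_t$ from the
free group $F(X)$ to the free group $F(Y)$ by
$$\phi_s(x_y) = \phi_t(x_y) = y, \qquad \phi_s(x_i) = 1, \qquad \phi_t(x_i) = r_i.$$
We write $X^\pm$ and $Y^\pm$ for the alphabets obtained by adding formal inverses,
and identify elements of $F(Y)$ with freely reduced words.

Let $\Sigma = X^\pm \cup Y^\pm \cup \{ b,c,d,s,t \}$, where $b$, $c$, $d$, $s$ and
$t$ are new letters. Choose $k \geq 1$ with $k \geq |r_i|$ for all $i$. For
$x \in X^\pm$ put $\widehat{x} = x d^k$, and extend this notation multiplicatively
to words over $X^\pm$. For $v \in \{\epsilon, w\}$, let $\scrR(v)$ be the system
over $\Sigma$ with rules
\begin{align*}
y y^{-1} &\to \epsilon && (y \in Y^\pm), \tag{R1} \\
\widehat{x}\,\widehat{x^{-1}} &\to \epsilon && (x \in X^\pm), \tag{R2} \\
\widehat{x}\,e &\to e\,\phi_e(x) && (x \in X^\pm, \ e \in \{s,t\}), \tag{R3} \\
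bsc &\to \epsilon, \quad btvc \to \epsilon, \tag{R4}
\end{align*}
and let $M(v)$ be the monoid which it presents. Words over $Y^\pm$ which are equal
in $F(Y)$ are equal in $M(v)$. For every word $u$ over $X^\pm$, the word
$\widehat{u}$ represents a unit with inverse $\widehat{u^{-1}}$, and
\begin{equation}\label{eq_pass}
\widehat{u}\,e \equiv e\,\phi_e(u) \qquad \text{for } e \in \{s,t\}.
\end{equation}

\begin{lemma}\label{lemma_cr}
The system $\scrR(v)$ is a Church--Rosser system.
\end{lemma}
\begin{proof}
The rules reduce length because $|\phi_e(x)| \leq k$. Since $v$ is freely reduced,
no left-hand side is a factor of another. The letter $b$ occurs in left-hand sides
only as a first letter, and $c$ only as a last letter, so the rules (R4) take part
in no overlaps. The remaining overlaps give the words
$$y y^{-1} y, \qquad \widehat{x}\,\widehat{x^{-1}}\,\widehat{x}
\qquad \text{and} \qquad \widehat{x}\,\widehat{x^{-1}}\,e.$$
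In the first two cases both reductions give the same word. In the third, they give
$e$ and $\widehat{x}\,e\,\phi_e(x^{-1})$. The latter reduces by (R3) to
$e\,\phi_e(x)\phi_e(x^{-1})$, and then by (R1) to $e$.
\end{proof}

\begin{proposition}\label{prop_isoiff}
The monoids $M(\epsilon)$ and $M(w)$ are isomorphic if and only if $w = 1$ in $K$.
\end{proposition}
\begin{proof}
Suppose first that $w = 1$ in $K$. Then $w = 1$ in $Q$, so in $F(Y)$ we can write
$w$ as a product of conjugates of the words $r_i^{\pm 1}$. In this expression,
replace each $r_i$ by $x_i$, and each letter $y$ of a conjugating word by $x_y$. We
obtain a word $u$ over $X^\pm$ with $\phi_s(u) = 1$ and $\phi_t(u) = w$.

Let $\sigma$ and $\tau$ be the endomorphisms of $\Sigma^*$ which fix every letter
except $b$, and send $b$ to $b\,\widehat{u}$ and $b\,\widehat{u^{-1}}$
respectively. Both fix the rules (R1)--(R3). By \eqref{eq_pass}, in $M(w)$ we have
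$$\sigma(bsc) \equiv bsc \equiv \epsilon \qquad \text{and} \qquad
\sigma(btc) \equiv btwc \equiv \epsilon,$$
while in $M(\epsilon)$ we have
$$\tau(bsc) \equiv bsc \equiv \epsilon \qquad \text{and} \qquad
\tau(btwc) \equiv btw^{-1}wc \equiv \epsilon.$$
So $\sigma$ and $\tau$ induce morphisms $M(\epsilon) \to M(w)$ and
$M(w) \to M(\epsilon)$. These are mutually inverse, since $\widehat{u}$ and
$\widehat{u^{-1}}$ represent mutually inverse units.

For the converse we compute the universal group $G(v)$ of $M(v)$. This is the group
with the same presentation, and it depends only on the isomorphism type of $M(v)$.
In $G(v)$ we may replace each generator $x \in X^\pm$ by $\widehat{x}$. The
relations (R1) and (R2) then eliminate the formal inverses, and make the relations
(R3) for $x \in X^{-1}$ redundant. The relations (R4), and (R3) with $e = s$,
eliminate $c$, $t$ and the generators $\widehat{x}$ by means of
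$$c = s^{-1}b^{-1}, \qquad t = sv^{-1}, \qquad \widehat{x} = s\,\phi_s(x)\,s^{-1}.$$
The relations (R3) with $e = t$ now read $v\,\phi_s(x)\,v^{-1} = \phi_t(x)$ for
$x \in X$. For $x = x_i$ this says that $r_i = 1$, and for $x = x_y$ it says that
$v$ commutes with $y$. Hence
$$G(v) \cong Q_v * F(b,d,s),$$
where $Q_v$ is the quotient of $Q$ obtained by making $v$ central.

Now suppose that $w \neq 1$ in $K$. We have $Q_\epsilon = Q$, so $G(\epsilon)$
contains $K$ and has undecidable word problem. On the other hand $Q_w$ is the
normal closure of a central element, and so is cyclic. Thus $G(w)$ is a free
product of finitely many cyclic groups, and has decidable word problem. It follows
that $M(\epsilon)$ and $M(w)$ are not isomorphic.
\end{proof}

To describe the word problem of $M(v)$ we need some terminology. A \textit{block}
is a word $f = \widehat{u}\,e\,z$, where $u$ is a word over $X^\pm$,
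$e \in \{s,t\}$ and $z$ is a word over $Y^\pm$. Its \textit{value} $\overline{f}$ is
the word consisting of $e$ followed by the freely reduced form of $\phi_e(u) z$. By
\eqref{eq_pass} we have $f \equiv \overline{f}$. Let $T$ consist of the left-hand
sides of (R1) and (R2), together with all words $bfc$ in which $f$ is a block with
value $s$ or $tv$. Every word of $T$ is non-empty and represents the identity.

Each occurrence of $s$ or $t$ in a word $p$ lies in a unique longest block, and the
blocks arising from different occurrences are disjoint. We may therefore write
\begin{equation}\label{eq_blocks}
p = p_0 f_1 p_1 \dots f_n p_n,
\end{equation}
where the $f_i$ are these longest blocks and no $p_i$ contains $s$ or $t$. For
$i \geq 1$ the word $p_i$ does not begin with a letter of $Y^\pm$, and for $i < n$
it does not end with a word $\widehat{x}$.

\begin{lemma}\label{lemma_nf}
If $p$ has no factor in $T$, then its irreducible form under $\scrR(v)$ is
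$$\overline{p} = p_0 \overline{f_1} p_1 \dots \overline{f_n} p_n.$$
\end{lemma}
\begin{proof}
Since $p \equiv \overline{p}$, we need only show that $\overline{p}$ is irreducible.
Each $\overline{f_i}$ consists of $s$ or $t$ followed by a freely reduced word over
$Y^\pm$, and is not followed in $\overline{p}$ by a letter of $Y^\pm$. So a left-hand
side of (R1) or (R2) in $\overline{p}$ would lie within some $p_i$, which is
impossible because $p$ has no factor in $T$. A left-hand side of (R3) would require
some $p_i$ with $i < n$ to end with a word $\widehat{x}$, which is also impossible.
Finally, a left-hand side of (R4) would have the form $b \overline{f_i} c$, where
$b$ is the last letter of $p_{i-1}$ and $c$ is the first letter of $p_i$. But then
$b f_i c$ would be a factor of $p$ belonging to $T$.
\end{proof}

\begin{proposition}\label{prop_wpcf}
The monoid $M(v)$ has context-free word problem, and a grammar for it can be
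computed from $w$.
\end{proposition}
\begin{proof}
Let $L$ be the language generated from a single non-terminal $Z$ by the productions
$$Z \to \#, \qquad Z \to aZa \quad (a \in \Sigma), \qquad Z \to f Z g^\rev,$$
where $f$ and $g$ range over pairs of blocks with the same value. The right-hand
sides of the third kind form a context-free language. Indeed, if
$f = \widehat{u}ez$ and $g = \widehat{u'}ez'$, then a pushdown automaton reading
$f Z g^\rev$ can freely reduce $\phi_e(u) z (z')^{-1} \phi_e(u')^{-1}$ on its stack,
having guessed $e$ at the start. For the same reason $T$ is context-free. By
Proposition~\ref{prop_cf}(i), so is $L$.

If $p \# q^\rev \in L$ then clearly $p \equiv q$. Conversely, suppose that
$p \equiv q$ and that neither word has a factor in $T$. Then
$\overline{p} = \overline{q}$ by Lemmas~\ref{lemma_cr} and~\ref{lemma_nf}. The words
$p_i$ and $\overline{f_i}$ can be recovered from $\overline{p}$, since each
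$\overline{f_i}$ consists of an occurrence of $s$ or $t$ and the longest word over
$Y^\pm$ following it. So the factorisations \eqref{eq_blocks} of $p$ and $q$ have the
same words $p_i$, and corresponding blocks have the same values. Hence
$p \# q^\rev \in L$.

Deleting a factor in $T$ shortens a word and does not change the element
represented. Therefore, for arbitrary $p, q \in \Sigma^*$, we have $p \equiv q$ if
and only if $p \# q^\rev$ can be turned into a word of $L$ by deleting factors in $T$
to the left of $\#$ and factors in $T^\rev$ to the right. Write the letters to the
right of $\#$ in a disjoint copy $\Sigma'$ of $\Sigma$, and let $T'$ be the
corresponding copy of $T^\rev$. Apply Proposition~\ref{prop_cf}(ii) with the set
$T \cup T'$, intersect the result with $\Sigma^* \# (\Sigma')^*$, and identify the two
alphabets again. This gives the word problem, and every step is effective.
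\end{proof}

\begin{theorem}\label{thm_cr}
There is no algorithm which, given two finite Church--Rosser systems, decides whether
the monoids they present are isomorphic. This remains true if the monoids have
context-free word problem and grammars for their word problems are also given.
\end{theorem}
\begin{proof}
From $w$ we can compute the systems $\scrR(\epsilon)$ and $\scrR(w)$, which are
Church--Rosser by Lemma~\ref{lemma_cr}, and by Proposition~\ref{prop_wpcf} we can
compute grammars for their word problems. By Proposition~\ref{prop_isoiff}, an
algorithm of the kind described would solve the word problem for $K$.
\end{proof}

Our results do not decide the case of \textit{monadic} Church--Rosser systems, those
in which every right-hand side has length at most $1$. The rules (R3) are not
monadic. Nor does Theorem~\ref{thm_canonical} extend to this case: in the monoid
presented by the single rule $xay \to a$, the map which fixes $x$ and $y$ and sends
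$a$ to $ay$ is an automorphism of infinite order, whose inverse sends $a$ to $xa$.

\end{document}
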